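\documentclass[letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\dch}{\check\delta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tate}{2\pi\sqrt{-1}}
\newcommand{\Hhh}[1]{H^{#1}_{\mathcal{D}_{\mathit{h.h.}}}}
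\newcommand{\Hrig}{H^{4}_{\mathrm{rig}}(X,2)}
\newcommand{\bei}{Be\u\i{}linson}
\newcommand{\cech}{\v{C}ech}

\title{On the Liouville cocycle and the cup product of metrized line
  bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Liouville action on a compact Riemann surface is defined by a
  \cech-de~Rham cocycle. A theorem of Aldrovandi identifies this cocycle,
  and its bilinear version for two metrized line bundles, with a cup
  product in hermitian holomorphic Deligne cohomology.

  We give a short proof. The product is formed in Brylinski's original
  complex, viewed as a subcomplex of the Deligne complex, and the Liouville
  cocycle appears as the imaginary part of a primitive of the product. The
  comparison takes two applications of the Leibniz rule.

  One clause of the statement needs correction. The group containing the
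  product is zero on a curve, so a meaningful comparison must retain a
  trivialization of the holomorphic symbol. We prove the theorem in this
  form, at the level of cochains and in every genus, and we recover the
  cochain identity of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A conformal metric $\rho\,\abs{dz}^2$ on a compact Riemann surface $X$ has
curvature $-1$ exactly when $\log\rho$ solves the Liouville equation. The
local Lagrangian of this equation contains the term
$\del\log\rho\wedge\delb\log\rho$, which depends on the coordinate, so a
global action requires correction terms. They were found by Zograf and
Takhtajan \cite{ZT} for the Schottky uniformization. Takhtajan and Teo
\cite{TT} treated a large class of Kleinian groups by completing the local
term to a cocycle in a double complex.

In ref.~\cite{Ald} Aldrovandi constructed such a cocycle
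$\Omega[\log\rho,\log\rho']$ for any two hermitian holomorphic line bundles
$(L,\rho)$ and $(L',\rho')$. His main result \cite[Theorem~5.1]{Ald} states
that, in genus $g>1$, it represents the cup product
\[
  [L,\rho]\cup[L',\rho']\in\Hhh{4}(X,2)
\]
in the hermitian holomorphic Deligne cohomology of Brylinski and McLaughlin
\cite{BM,Bry}, this group being identified with $H^2(X,\RR(1))$. For
$L=L'=T_X$ one obtains the Liouville action without its area term.

The proof in loc.\ cit.\ replaces Brylinski's complex by an iterated cone.
The maps in that cone are multiplicative only up to homotopy, so \bei's
product has to be modified, using an explicit homotopy between two products
on real Deligne complexes. The product of two line bundles is then tabulated
by bidegree and compared with a separate descent calculation. A smaller
model was later proposed in ref.~\cite{Ald2}, but its product is obtained by
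transfer from the same construction.

None of this apparatus is needed if one multiplies first and takes imaginary
parts afterwards. Brylinski's complex is a subcomplex of the smooth model of
the Deligne complex, and the inclusion is strictly multiplicative. The
cocycles $x$ and $\hat x$ that describe a line bundle in holomorphic and in
unitary frames differ there by an evident coboundary $Dh$. Hence a primitive
$\tau$ of the holomorphic symbol $x\cup x'$ gives the primitive
\[
  \hat\tau=\tau+h\cup x'+\hat x\cup h'
\]
of the hermitian product $\hat x\cup\hat x'$. We show that, up to one
explicit coboundary, \emph{the imaginary part of $\hat\tau$ is the Liouville
cocycle} (Theorem~\ref{thm:main}). The descent equations come out as a
consequence.

We must point out that the isomorphism $\Hhh{4}(X,2)\cong H^2(X,\RR(1))$ in
the printed statement is false. There is a natural surjection from the
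second group to the first, but the first is zero
(Proposition~\ref{prop:dependence}). Correspondingly, the class of $\Omega$
depends on the trivialization $\tau$ used to construct it, and it takes
every value as $\tau$ varies. The content of the theorem is the finer
assertion that the original proof establishes: the cup product,
\emph{trivialized by the same $\tau$}, has the class of $\Omega$ in
$H^2(X,\RR(1))$. We prove this for every $\tau$, together with the equality
in $\Hhh{4}(X,2)$. To confirm that nothing has been lost, we also derive the
cochain identity of ref.~\cite{Ald} in the complex used there
(Proposition~\ref{prop:original}).

The ingredients are not new. The product is \bei's \cite{Bei,EV}, and the
complexes and their map to the Deligne complex are Brylinski's \cite{Bry}.
The same product formula in the \cech-de~Rham algebra is used for
Harvey--Lawson sparks by Hao \cite{Hao}. Trivializations of the symbol by
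local dilogarithms come from Aldrovandi and Takhtajan \cite{AT}. The
telescoping sum defining $\hat\tau$ is the usual way of transgressing a
product, familiar from Bott--Chern theory. That the pairing of two metrized
bundles on a curve is a hermitian line, and gives a number only after a
generator is chosen, is the point of view of refs.~\cite{Del,Bry}; see also
the introduction of ref.~\cite{Ald2}. Our contribution is the direct route
from these ingredients to $\Omega$.

\subsection{Organization of the paper}

Sections~\ref{sec:deligne} and~\ref{sec:bundles} define the complexes and
cochains to be compared. The theorem is proved in sect.~\ref{sec:main},
without using any result of ref.~\cite{Ald}. Sections~\ref{sec:dependence}
and~\ref{sec:original} relate it to the original formulation and are not
needed for the proof.

\subsection{Notation and conventions}

Signs and normalizations follow ref.~\cite{Ald}, whose arXiv version we cite
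by number. For $A=\ZZ,\RR$ we put $A(l)=(\tate)^lA$. We write
$\pi_0z=\frac12(z+\bar z)$, $\pi_1z=\frac12(z-\bar z)$, and
$d^c=\del-\delb$.

Throughout, $X$ is a compact Riemann surface of arbitrary genus, and
$\{U_i\}$ is an open cover whose nonempty finite intersections
$U_{i_0\dots i_q}$ are contractible. Let $\cA$ be the total complex of
\cech\ cochains with values in smooth complex forms. On $q$-cochains of
$p$-forms its differential is $D=d+(-1)^p\dch$. The product of a $q$-cochain
$a$ with an $s$-cochain of $r$-forms $a'$ is
\[
  (aa')_{i_0\dots i_{q+s}}
  =(-1)^{qr}\,a_{i_0\dots i_q}\wedge a'_{i_q\dots i_{q+s}}\,.
\]
Juxtaposition of cochains without indices always denotes this product. It
satisfies the Leibniz rule $D(aa')=(Da)a'+(-1)^{\deg a}a\,Da'$, where $\deg$
is the total degree.

We use three subcomplexes of $\cA$: the $\ZZ(l)$-valued constants $\cZ(l)$,
the $\RR(l)$-valued forms $\cE(l)$, and the sum $F^l\cA$ of the forms of
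type $(p,p')$ with $p\geq l$. The first two compute $H^\bullet(X,\ZZ(l))$
and $H^\bullet(X,\RR(l))$.

\section{Deligne complexes}
\label{sec:deligne}

\subsection{The complexes and their product}

Deligne cohomology with coefficients in $\ZZ(l)$ is computed by the cone
\begin{equation}
  \label{eq:cone}
  \cD(l)^r=\cZ(l)^r\oplus F^l\cA^r\oplus\cA^{r-1}\,,\qquad
  D(m,f,z)=(Dm,\;Df,\;f-m-Dz)\,.
\end{equation}
\bei's product $\cD(l)\otimes\cD(l')\to\cD(l+l')$ is given, for a first
factor of degree $r$, by
\begin{equation}
  \label{eq:product}
  (m,f,z)\cup(m',f',z')=\bigl(mm',\;ff',\;(-1)^r\,mz'+zf'\bigr)\,.
\end{equation}
It obeys the Leibniz rule. This is clear for the first two components, and
the third component of either side of the rule is
\[
  ff'-mm'-(-1)^r(Dm)z'-m\,Dz'-(Dz)f'+(-1)^rz\,Df'\,.
\]

\begin{definition}[\cite{Bry}]
  \label{def:hh}
  Let $\cC(l)\subset\cD(l)$ be the subcomplex of triples in which $f$ and
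  $z$ belong to $\cE(l)$. The hermitian holomorphic Deligne cohomology
  groups are $\Hhh{r}(X,l)=H^r(\cC(l))$. Their cup product is induced
  by~\eqref{eq:product}, which preserves these subcomplexes.
\end{definition}

These are the groups and the product defined in \cite[(3.1)--(3.3)]{Ald}.
The truncation in degree $2l$ imposed there is automatic, since an
$\RR(l)$-valued form in $F^l$ also lies in the conjugate of $F^l$.

\subsection{Weight two on a curve}

On a curve $F^2\cA=0$. Since $\ZZ(2)\subset\RR(2)=\RR$, the map
\[
  I\colon\cD(2)^r\longrightarrow\cE(1)^{r-1}\,,\qquad I(m,0,z)=\pi_1z\,,
\]
satisfies $ID=-DI$. It is surjective with kernel $\cC(2)$, so it induces an
isomorphism
\begin{equation}
  \label{eq:rig}
  \Hrig:=H^3\bigl(\cD(2)/\cC(2)\bigr)\;\cong\;H^2(X,\RR(1))\,.
\end{equation}
A class on the left is represented by some $t\in\cD(2)^3$ with
$Dt\in\cC(2)^4$. In other words, it is a hermitian holomorphic $4$-cocycle
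together with a trivialization of the underlying Deligne cocycle. We call
such a class \emph{rigidified}. Forgetting the trivialization gives the
connecting homomorphism
\begin{equation}
  \label{eq:iota}
  \iota\colon H^2(X,\RR(1))\longrightarrow\Hhh{4}(X,2)\,,\qquad
  [I(t)]\longmapsto[Dt]\,.
\end{equation}

\section{Metrized line bundles and the Liouville cochain}
\label{sec:bundles}

\subsection{Holomorphic and unitary frames}

Let $(L,\rho)$ be a hermitian holomorphic line bundle. Choose holomorphic
frames $s_i$ over $U_i$, with $s_j=s_ig_{ij}$ and squared norms $\rho_i$,
and choose logarithms $\ell_{ij}=\log g_{ij}$. Put
\[
  \phi_i=\tfrac12\log\rho_i\,,\qquad u=\pi_0\ell\,,\qquad v=\pi_1\ell\,,
  \qquad c=\dch\ell\in\cZ(1)^2\,.
\]
From $\rho_j=\rho_i\abs{g_{ij}}^2$ and the holomorphy of $\ell$ we have
\begin{equation}
  \label{eq:basic}
  D\phi=d\phi+u\,,\qquad Dv=dv+c\,,\qquad d^cu=dv\,.
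\end{equation}
In the frames $s_i$ the Chern connection is $\xi=2\del\phi=d\phi+d^c\phi$,
with curvature $R=dd^c\phi$. In the unitary frames $e^{-\phi_i}s_i$ the
connection is $d^c\phi$ and the transition functions are $e^{v_{ij}}$. With
$b=d^c\phi+v$, the two systems of frames give
\[
  x=(-c,\,d\ell,\,\ell)\in\cD(1)^2\,,\qquad
  \hat x=(-c,\,R,\,b)\in\cC(1)^2\,.
\]
These are the standard representatives of the Deligne class of $L$ and of
the class $[L,\rho]\in\Hhh{2}(X,1)$. (The opposite overall sign convention
would give the same products.) The cochain $x$ is closed because
$D\ell=d\ell+c$. The change of frames is expressed by
\begin{equation}
  \label{eq:h}
  \hat x=x+Dh\,,\qquad h=(0,\,\xi,\,\phi)\in\cD(1)^1\,,
\end{equation}
which holds because $D\xi=R-d\ell$ and $\xi-D\phi=d^c\phi-u=b-\ell$. In
particular $\hat x$ is closed as well.

Primed letters will denote the same objects for a second bundle
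$(L',\rho')$.

\subsection{Trivializations of the symbol}

The holomorphic symbol of $L$ and $L'$ is the cocycle
$x\cup x'=(cc',\,0,\,\ell\,d\ell'-c\ell')$, which does not involve the
metrics. A \emph{trivialization} of it is a cochain $\tau=(n,0,-\Lambda)$
such that $D\tau=x\cup x'$, where $n\in\cZ(2)^3$ and $\Lambda$ is a \cech\
$2$-cochain of holomorphic functions. In components this reads
\begin{equation}
  \label{eq:dilog}
  d\Lambda_{ijk}=-\log g_{ij}\;d\log g'_{jk}\,,\qquad
  (\dch\Lambda)_{ijkl}=n_{ijkl}-c_{ijk}\log g'_{kl}\,;
\end{equation}
the remaining equation $\dch n=cc'$ follows from the second of these. Thus
the $\Lambda_{ijk}$ are the local dilogarithms of refs.~\cite{AT,Ald},
written $L_{ijk}$ there.

\begin{lemma}[cf.\ {\cite[sect.~3.3.6]{AT}}]
  Trivializations exist.
\end{lemma}
\begin{proof}
  Solve the first equation in~\eqref{eq:dilog} by some $\Lambda^0$, and put
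  $a=\dch\Lambda^0+c\ell'=D\Lambda^0-(\ell\,d\ell'-c\ell')$. Since
  $x\cup x'$ is closed, $Da=cc'$. So $a$ is a \cech\ $3$-cochain of
  constants, and it is closed modulo $\ZZ(2)$. As $H^3(X,\CC/\ZZ(2))=0$, we
  can write $a=n+\dch e$ with $e$ constant and $n\in\cZ(2)^3$. Take
  $\Lambda=\Lambda^0-e$.
\end{proof}

\subsection{The Liouville cochain}

Given $\tau$, the cochain $\Omega[\log\rho,\log\rho']\in\cE(1)^2$ of
\cite[sects.~4.3--4.4]{Ald} has the components
\begin{align*}
  \omega^0_i&=\tfrac14\,d^c\log\rho_i\wedge d\log\rho'_i\,,\\
  \omega^1_{ij}&=\tfrac12\log\rho_i\;d^c\log\abs{g'_{ij}}
    +\tfrac12\,d^c\log\abs{g_{ij}}\;\log\rho'_j\,,\\
  \omega^2_{ijk}&=-\pi_1(\log g_{ij})\,\log\abs{g'_{jk}}
    -\pi_1\Lambda_{ijk}\,.
\end{align*}
We denote it by $\Omega_\tau$. In the algebra $\cA$, using $d^cu=dv$, it is
\begin{equation}
  \label{eq:Omega}
  \Omega_\tau=d^c\phi\,d\phi'+\phi\,dv'+dv\,\phi'-vu'-\pi_1\Lambda\,.
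\end{equation}
We do not assume that it is closed.

\section{Comparison with the cup product}
\label{sec:comparison}

\subsection{The main theorem}
\label{sec:main}

Set $\kappa=h\cup x'+\hat x\cup h'$. The Leibniz rule and~\eqref{eq:h} give
\begin{equation}
  \label{eq:kappa}
  D\kappa=(\hat x-x)\cup x'+\hat x\cup(\hat x'-x')
  =\hat x\cup\hat x'-x\cup x'\,.
\end{equation}
So the change of frames carries a trivialization $\tau$ of the holomorphic
symbol to the primitive $\hat\tau=\tau+\kappa$ of the hermitian product
$\hat x\cup\hat x'\in\cC(2)^4$. The \emph{cup product rigidified by $\tau$}
is the class
\[
  [L,\rho]\cup_\tau[L',\rho']:=[\hat\tau]\in\Hrig\,.
\]
Changing the frames of the two bundles in the other order replaces $\kappa$
by $x\cup h'+h\cup\hat x'=\kappa-D(h\cup h')$, and gives the same class.

\begin{theorem}
  \label{thm:main}
  Let $(L,\rho)$ and $(L',\rho')$ be hermitian holomorphic line bundles on a
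  compact Riemann surface $X$, and let $\tau$ be any trivialization of their
  holomorphic symbol. Then
  \begin{equation}
    \label{eq:main}
    \Omega_\tau=I(\hat\tau)+D(v\phi')\,.
  \end{equation}
  Consequently:
  \begin{enumerate}
  \item[\textup{(i)}] $\Omega_\tau$ is a cocycle;
  \item[\textup{(ii)}] $[L,\rho]\cup_\tau[L',\rho']=[\Omega_\tau]$ in
    $\Hrig\cong H^2(X,\RR(1))$;
  \item[\textup{(iii)}] $[L,\rho]\cup[L',\rho']=\iota[\Omega_\tau]$ in
    $\Hhh{4}(X,2)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By~\eqref{eq:product},
  $\kappa=(0,\,0,\,\phi\,d\ell'-c\phi'+b\xi')$. The cochains $\phi,\phi'$
  are real, $b$ and $c$ are imaginary, and $\pi_0\xi'=d\phi'$. Hence
  \begin{equation}
    \label{eq:Ikappa}
    I(\kappa)=\phi\,dv'-c\phi'+(d^c\phi+v)\,d\phi'\,.
  \end{equation}
  The Leibniz rule and~\eqref{eq:basic} give
  \[
    D(v\phi')=(dv+c)\,\phi'-v\,(d\phi'+u')\,.
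  \]
  Add these two lines to $I(\tau)=-\pi_1\Lambda$. The terms $c\phi'$ and
  $v\,d\phi'$ cancel, and what remains is~\eqref{eq:Omega}. This
  proves~\eqref{eq:main}.

  Since $D\hat\tau=\hat x\cup\hat x'$ lies in $\cC(2)=\ker I$, we have
  $DI(\hat\tau)=-I(D\hat\tau)=0$, which gives~(i). Assertions (ii) and (iii)
  follow from~\eqref{eq:main} by the definitions~\eqref{eq:rig}
  and~\eqref{eq:iota}.
\end{proof}

For $L=L'=T_X$ in coordinate frames we have
$\omega^0_i=\frac12\del\log\rho_i\wedge\delb\log\rho_i$. The Liouville
functional is by definition the evaluation of $-\Omega_\tau/\tate$ on the
fundamental class, plus an area term \cite[Definition~4.1]{Ald}. Therefore:

\begin{corollary}
  Fix a trivialization $\tau$ of the symbol of $T_X$ with itself. For every
  conformal metric $\rho$ the Liouville functional is
  \[
    S[\log\rho]=-\frac{1}{\tate}\,
    \bigl\langle[T_X,\rho]\cup_\tau[T_X,\rho]\,,\,[X]\bigr\rangle
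    +\frac1{2\pi}\operatorname{Area}(X,\rho)\,.
  \]
\end{corollary}

By~\eqref{eq:Omega}, another choice of $\tau$ changes $S$ by a constant
independent of $\rho$.

\subsection{The role of the trivialization}
\label{sec:dependence}

The next statement shows that $\tau$ cannot be dropped, and that the
cocycles $\Omega_\tau$ account for all ways of completing the local
Lagrangian.

\begin{proposition}
  \label{prop:dependence}
  \begin{enumerate}
  \item[\textup{(a)}] $\Hhh{4}(X,2)=0$.
  \item[\textup{(b)}] As $\tau$ varies, $[\Omega_\tau]$ takes every value in
    $H^2(X,\RR(1))$.
  \item[\textup{(c)}] Every cocycle of $\cE(1)^2$ whose $2$-form component
    is $\omega^0$ equals $\Omega_\tau+D\mu$ for some $\tau$ and some \cech\
    $1$-cochain $\mu$ of imaginary functions. If its $1$-form component is
    $\omega^1$, one can take $\mu=0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
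  The complex $\cC(2)$ is the shifted cone of $\cZ(2)\to\cE(2)$. It gives an
  exact sequence $H^3(X,\RR(2))\to\Hhh{4}(X,2)\to H^4(X,\ZZ(2))$ whose outer
  terms vanish. This proves~(a).

  Let $e$ be a \cech\ $2$-cocycle of constants in $\RR(1)$. Replacing
  $\Lambda$ by $\Lambda-e$ preserves~\eqref{eq:dilog} and replaces
  $\Omega_\tau$ by $\Omega_\tau+e$. This proves~(b).

  For (c), subtract any $\Omega_\tau$ from the given cocycle. The $1$-form
  component of the difference is $d$-closed, hence of the form $d\mu$; we
  take $\mu=0$ if it vanishes. After subtracting $D\mu$ we are left with a
  cocycle $e$ of imaginary constants, which is absorbed into $\Lambda$ as
  above.
\end{proof}

By (c), Theorem~\ref{thm:main} also covers the cocycles obtained by direct
descent in \cite[sect.~4.2]{Ald} and, after refining the cover, those
attached to a Kleinian uniformization.

\begin{remark}
  The exact sequence used in \cite[sect.~5.1]{Ald} shows that
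  $H^3_{\mathcal D}(X,\RR(2))\cong H^2(X,\RR(1))$ maps onto $\Hhh{4}(X,2)$.
  The map is not injective, because the preceding term
  $H^3_{\mathcal D}(X,\ZZ(2))\cong H^2(X,\CC/\ZZ(2))$ maps onto
  $H^3_{\mathcal D}(X,\RR(2))$. In view of (a), assertion (iii) of the
  theorem carries no information by itself. The substance is
  in~\eqref{eq:main} and~(ii).
\end{remark}

\subsection{The original cocycle}
\label{sec:original}

We now check that (ii) is the comparison made in ref.~\cite{Ald}. Consider
the complex
\[
  \cK^r=\cD(2)^r\oplus\cE(1)^{r-2}\,,\qquad
  D(y,w)=\bigl(Dy,\;Dw-I(y)\bigr)\,.
\]
It contains $\cC(2)$ through $y\mapsto(y,0)$. The pairs in which $y$ has
holomorphic components form the \cech\ complex of the model
\cite[(5.2)]{Ald}. In our notation the cocycle tabulated in
\cite[(5.3)]{Ald}, which depends on a real parameter $\alpha$, is
$\Theta_\alpha=\bigl(x\cup x',\,(1-\alpha)\theta_0+\alpha\theta_1\bigr)$,
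where
\[
  \theta_0=\phi R'+dv\,\phi'+u\,d^c\phi'-vu'\,,\qquad
  \theta_1=R\phi'+\phi\,dv'-bu'\,.
\]
We take these formulas as the definition of $\Theta_\alpha$.

\begin{proposition}
  \label{prop:original}
  Put $\lambda_\alpha=(1-\alpha)\,\phi\,d^c\phi'+\alpha\,d^c\phi\,\phi'$.
  Then, in $\cK$,
  \[
    \Theta_\alpha
    =(\hat x\cup\hat x',\,0)+D(-\kappa,\,\lambda_\alpha+v\phi')
    =(0,\,\Omega_\tau)+D(\tau,\,\lambda_\alpha)\,.
  \]
\end{proposition}
\begin{proof}
  We have $\lambda_1+v\phi'=b\phi'$ and
  $D(b\phi')=(R+c)\phi'-b(d\phi'+u')$. Adding~\eqref{eq:Ikappa} gives
  $\theta_1=I(\kappa)+D(\lambda_1+v\phi')$. Next,
  \[
    D\lambda_1=(R-dv)\phi'-d^c\phi\,(d\phi'+u')\,,\qquad
    D\lambda_0=(d\phi+u)\,d^c\phi'+\phi\,(R'-dv')\,.
  \]
  On a curve $d^c\phi\,d\phi'+d\phi\,d^c\phi'=0$, so
  $D(\lambda_1-\lambda_0)=\theta_1-\theta_0$. Therefore
  \[
    (1-\alpha)\theta_0+\alpha\theta_1=I(\kappa)+D(\lambda_\alpha+v\phi')\,.
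  \]
  With~\eqref{eq:kappa} this is the first equality. By~\eqref{eq:main} the
  right-hand side of the last display equals
  $\Omega_\tau+D\lambda_\alpha-I(\tau)$, which gives the second.
\end{proof}

The first equality derives the tabulated cocycle from Brylinski's product.
The second is the identity with which the proof of \cite[Theorem~5.1]{Ald}
ends. (The cochain $\lambda^0$ printed there is $2\lambda_\alpha$, and should
be halved.) It shows that for every $\alpha$ the cocycle
$\Theta_\alpha-D(\tau,0)$ lies in the subcomplex of imaginary forms, where
its class is the rigidified product of sect.~\ref{sec:main}.

\section{Conclusions}

The identification of the Liouville cocycle with a cup product follows from
the change of frames~\eqref{eq:h} and the Leibniz rule. Each term of the
cocycle can be traced in this argument. The kinetic term is the imaginary
part of $d^c\phi\wedge\xi'$, the product of the connection form of $L$ in a
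unitary frame with that of $L'$ in a holomorphic frame. The dilogarithms
enter only through the trivialization of the symbol, and the choice of that
trivialization is the additive constant in the action.

\end{document}
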